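\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Bb}{\mathbb B}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}{\bar\rho}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Global convergence for an aggregation model with two species}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
\begin{quote}
We study the two-species aggregation model with Newtonian repulsion and quadratic attraction of Evers, Fetecau and Kolokolnikov. Let $A$ and $B$ be the ratios of cross- to self-repulsion and of cross- to self-attraction. For $A<1$, in every dimension $d\ge2$, we find the sharp threshold for global convergence. If $B>A$, there is exactly one equilibrium up to translation, and it attracts every bounded, compactly supported solution. If $B<A$, radial symmetry breaks. No symmetry, smallness or smoothness of the data is assumed. We also show that the model remains a gradient flow, in a moving frame, when the interactions are non-reciprocal, and that symmetry breaking then produces travelling swarms. Finally, we prove that the planar target equilibrium is nonlinearly and exponentially stable in its whole region of linear stability, where $A$ can be arbitrarily large.
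\end{quote}

\section{Introduction}

This paper concerns the long-time behaviour of two species whose densities $\rho_1,\rho_2$ on $\R^d$, $d\ge2$, solve
\begin{equation}\label{model}
\partial_t\rho_i+\nabla\cdot(\rho_iv_i)=0,\qquad v_i=-\nabla K_{i1}*\rho_1-\nabla K_{i2}*\rho_2,\qquad i=1,2.
\end{equation}
The potentials combine Newtonian repulsion with quadratic attraction:
\[
K_{ij}(x)=a_{ij}N(x)+\tfrac12b_{ij}|x|^2,\qquad \nabla N(x)=-x/|x|^d,\qquad a_{ij},b_{ij}>0 .
\]
We normalize Lebesgue measure so that the unit ball has volume one. Then $-\Delta(N*f)=d\,f$. Species $i$ has mass $M_i>0$, centre of mass $c_i$ and support $\Omega_i$.

Evers, Fetecau and Kolokolnikov \cite{EFK} proposed the planar system as a model for cell sorting. They took $a_{11}=a_{22}=a_s$ and $a_{12}=a_{21}=a_c$, and likewise $b_s,b_c$. We call this the \emph{symmetric model}. Its parameters are
\[
A=a_c/a_s,\qquad B=b_c/b_s,\qquad M=M_1/M_2\ge1 .
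\]
They found two kinds of radial equilibria. In an \emph{overlap} the species fill concentric disks. In a \emph{target} one species fills a disk and the other a surrounding annulus. They showed that these states minimize the energy when $A<1<B$, and they analysed the linear stability of targets under deformations of the boundaries. Their simulations suggest that solutions select these patterns when $B>A$, at least for $A<1$, and non-radial patterns when $B<A$. Whether solutions converge, and whether other equilibria exist, was left undecided.

For one species both questions are settled: solutions converge to a uniform ball \cite{FHK,BLL}. Shu and Tadmor \cite{ST} extended this to radial confining potentials. The proofs compare the swarm with the smallest centred ball that contains it.

Less is known for two species. Gradient flow theories for less singular potentials are given in \cite{DF,Z}. Newtonian interactions \cite{CDEFS} and sorted steady states \cite{BDFS} have been studied on the line, and segregation is explored in \cite{G}. Convergence to equilibrium has been proved for systems with diffusion, attractive potentials and small cross-diffusion \cite{MP}. Non-reciprocal systems with diffusion on the torus are studied in \cite{GN}. We know of no previous convergence result for \eqref{model} with $d\ge2$.

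The main obstacle is that an equilibrium need not be a minimizer, even when the energy is convex; see \cite{ST,RSW} for one-species examples. A limit of the dynamics could have a rough support with many components, each at its own potential level. Our arguments therefore use only that the velocity vanishes on the support. We first differentiate this condition along rotations, a classical device for stable solutions of elliptic equations \cite{AB}. (For convexity and the symmetry of local minimizers of interaction energies, see \cite{CS}.) This suffices when $B\ge1$. To reach the sharp threshold, where the energy is no longer convex, we use a maximum principle coupling the two species if $d\ge3$, and a two-species bathtub inequality if $d=2$.

\paragraph{Overview of the results of the paper.}
All densities are bounded and compactly supported. A pair $\rho=(\rho_1,\rho_2)$ is a \emph{travelling wave} if $v_i$ equals the same constant vector on $\Omega_i$ for $i=1,2$. It is an \emph{equilibrium} if this vector is zero. It is \emph{radial} if both densities are radial about a common point. The explicit radial equilibrium $\br$ is defined in \eqref{overlap}--\eqref{target}. In the symmetric model with $B>A$, it is the overlap if $A(BM+1)<M+B$, and the target otherwise, with the lighter species inside. A \emph{limit point} of a solution is a weak limit along a sequence $t_n\to\infty$.

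\begin{thm}\label{T1}
Consider the symmetric model with $d\ge2$, $A\le1$ and $(A,M)\ne(1,1)$.
\begin{enumerate}
\item[(i)] If $B>A$, then $\br$ is the only equilibrium, up to translation. Every solution converges in $L^q$, for all $1\le q<\infty$, to the translate of $\br$ with the same total centre of mass.
\item[(ii)] If $B<A$, there are initial data arbitrarily close to $\br$ in $L^1$ for which all limit points are non-radial equilibria.
\end{enumerate}
\end{thm}

Theorem \ref{T1} is a special case of a result for general coefficients, a setting raised as an open direction in the discussion of \cite{EFK}. Put
\[
\omega_i=b_{i1}M_1+b_{i2}M_2,\qquad R_i^d=\frac{a_{i1}M_1+a_{i2}M_2}{\omega_i}.
\]
Label the species so that $R:=R_1\ge R_2$, and let
\[
\beta=\frac{b_{12}M_2+b_{21}M_1}{a_{12}M_2+a_{21}M_1},\qquad
\gamma=1-\beta\Big(\frac{a_{12}M_2}{\omega_1}+\frac{a_{21}M_1}{\omega_2}\Big),\qquad
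c=\frac{a_{21}M_1c_1+a_{12}M_2c_2}{a_{21}M_1+a_{12}M_2}.
\]
Our standing hypothesis, outside Section \ref{sec:target}, is
\begin{equation}\tag{H}\label{H}
a_{12}a_{21}\le a_{11}a_{22},\quad\text{with $R_1\neq R_2$ in case of equality.}
\end{equation}

\begin{thm}\label{T2}
Assume \eqref{H}.
\begin{enumerate}
\item[(i)] Let $\beta R^d>1$. If $d=2$, assume also that $a_{22}\omega_1>a_{12}\omega_2$ or $\gamma\le0$. Then every solution satisfies $\dot c(t)\to0$ and $\rho(t,\cdot+c(t))\to\br$ in $L^q$, $1\le q<\infty$. In particular, all equilibria and travelling waves are translates of $\br$.
\item[(ii)] Let $\beta R^d<1$. There are initial data arbitrarily close to $\br$ in $L^1$ for which all limit points of $\rho(t,\cdot+c(t))$ are non-radial travelling waves. They are equilibria if $a_{12}b_{21}=a_{21}b_{12}$. Otherwise $\liminf_{t\to\infty}|\dot c(t)|>0$.
\end{enumerate}
\end{thm}

The radius of $\br$ is $R$, and $\beta R^d>1$ is equivalent to $M_2K_{12}'(R)+M_1K_{21}'(R)>0$. So the criterion asks whether the mass-weighted cross-interaction is attractive at a distance equal to the radius of the swarm.

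The next result allows $A>1$. It covers the region called $D_4\cup D_5$ in \cite{EFK}, where the target is linearly stable.

\begin{thm}\label{T3}
Consider the symmetric model with $d=2$, $M>1$, $B>A$ and $A(BM+1)>M+B$. There is $\eps>0$, and for each $L$ there are $\eta_0,C,\lambda>0$, with the following property. Let $\rho(0)$ have the same masses and total centre of mass as $\br$. Suppose that $\rho_i(0)\le L$, that $\supp\rho_i(0)$ lies within distance $\eps$ of $\supp\br_i$, and that $\eta:=\|\rho(0)-\br\|_{L^1}\le\eta_0$. Then
\[
\|\rho(t)-\br\|_{L^1}\le C\eta^{1/2}e^{-\lambda t}\qquad\text{for all }t\ge0 .
\]
The constants can be chosen locally uniformly in the parameters.
\end{thm}

\begin{cor}\label{C4}
Consider the symmetric model with $d=2$, $M>1$ and $B>1$. There is $A_*>1$ such that the conclusions of Theorem \ref{T1}(i) hold for all $A<A_*$.
\end{cor}

Section \ref{sec:prelim} reduces the model to a gradient flow. Section \ref{sec:sym} treats the symmetry of equilibria, and Section \ref{sec:long} proves Theorems \ref{T1} and \ref{T2}. Section \ref{sec:target} proves Theorem \ref{T3} and Corollary \ref{C4}.

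\section{Preliminaries}\label{sec:prelim}

\subsection{General preliminaries}

\paragraph{Solutions.}
A solution is a nonnegative, weakly continuous distributional solution of \eqref{model} that is bounded, with bounded support, on each finite time interval. The velocities are then log-Lipschitz, belong to $W^{1,q}_{\rm loc}$ for all $q<\infty$, and have bounded divergence. Hence the densities are transported by the flows and are renormalized solutions \cite{DL}. Existence and uniqueness in this class can be obtained as in \cite{BLL}. Our proofs apply to any solution.

\paragraph{A gradient flow in a moving frame.}
Replace $\rho_1$ by $a_{21}\rho_1$ and $\rho_2$ by $a_{12}\rho_2$. This divides the columns of $(a_{ij})$ and $(b_{ij})$ by the same factors, and leaves $\omega_i,R_i,\beta,\gamma,c$ unchanged. From now on we may thus assume that
\[
a=(a_{ij})=\begin{pmatrix}a_1&1\\1&a_2\end{pmatrix},\qquad \sigma:=\det a=a_1a_2-1 .
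\]
Now $c$ is the total centre of mass. Let $\delta=c_1-c_2$. The Newtonian forces cancel in the equation for $c$, so
\begin{equation}\label{cdot}
\dot c=\frac{M_1M_2}{M_1+M_2}(b_{21}-b_{12})\,\delta .
\end{equation}
Subtracting $\dot c$ from $v_i$, we find that the densities $\rho_i(t,\cdot+c(t))$ solve
\begin{equation}\label{red}
\partial_t\rho_i=\nabla\cdot(\rho_i\nabla\Lambda_i),\qquad \Lambda_i=N*(a\rho)_i+\frac{\omega_i}2|x-z_i|^2,
\end{equation}
where
\begin{equation}\label{z}
z_1=c_1-\frac{\beta M_2}{\omega_1}\delta,\qquad z_2=c_2+\frac{\beta M_1}{\omega_2}\delta,\qquad z_1-z_2=\gamma\delta .
\end{equation}
Write $\langle f,g\rangle=\int(N*f)\,g$ and $I_i=\int|x-c_i|^2\rho_i$. Up to an additive constant, $\Lambda_i$ is the first variation with respect to $\rho_i$ of
\[
E[\rho]=\frac12\sum_{i,j}a_{ij}\langle\rho_i,\rho_j\rangle+\frac12\Big(\omega_1I_1+\omega_2I_2+\beta M_1M_2|\delta|^2\Big).
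\]
Therefore
\[
\frac{d}{dt}E=-\cI,\qquad \cI:=\sum_i\int\rho_i|\nabla\Lambda_i|^2 .
\]
We work with \eqref{red} from here on. An \emph{equilibrium} now means a pair with $\nabla\Lambda_i=0$ on $\Omega_i$. It is a travelling wave of \eqref{model} with velocity \eqref{cdot}.

\paragraph{Limit points.}
Let $\kappa_i=\omega_i/a_i$. Note that
\begin{equation}\label{lap}
\Delta\Lambda_i=d\,\big(\omega_i-(a\rho)_i\big).
\end{equation}

\begin{lem}\label{L:lim}
For any positive coefficients, a solution of \eqref{red} satisfies
\begin{equation}\label{sup}
\rho_i(t)\le\kappa_i+\|\rho_i(0)\|_\infty e^{-d\omega_it},
\end{equation}
and its support stays in a fixed ball. All its limit points are equilibria.
\end{lem}

\begin{proof}
Along almost every trajectory, $\dot\rho_i=\rho_i\Delta\Lambda_i\le d\rho_i(\omega_i-a_i\rho_i)$. This gives \eqref{sup}, and hence a uniform bound for $\nabla N*\rho_i$. It follows that $\dot\delta=-\beta(M_1+M_2)\delta+O(1)$, so $\delta$ is bounded. Since $c=0$, the $z_i$ are bounded too. Thus $-\nabla\Lambda_i=-\omega_ix+O(1)$, which confines the supports.

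The orbit therefore lies in a weakly compact set. On this set the map $\rho\mapsto\nabla\Lambda_i$ is continuous into $C_{\rm loc}$, so $E$ and $\cI$ are continuous. The velocities are bounded on the supports, so $t\mapsto\rho(t)$ is uniformly continuous in the weak topology. Hence $t\mapsto\cI$ is uniformly continuous. It is also integrable, so it tends to zero.
\end{proof}

\subsection{Radial equilibria}

Define
\[
p_1=a_2\omega_1-\omega_2,\qquad p_2=a_1\omega_2-\omega_1,\qquad\text{so that}\quad p_1+a_2p_2=\sigma\omega_2 .
\]
The inequality $R_1\ge R_2$ is equivalent to $M_1p_2\ge M_2p_1$. Under \eqref{H} we have $p_2>0$. Indeed, $p_2\le0$ would give $p_1\le0$, then $\sigma=p_1=p_2=0$, and finally $R_1=R_2$.

At an equilibrium, $\nabla^2\Lambda_i=0$ almost everywhere on $\Omega_i$. By \eqref{lap}, almost every point is then of one of four types:
\begin{equation}\label{four}
\rho=(0,0),\qquad \rho=(\kappa_1,0),\qquad \rho=(0,\kappa_2),\qquad\text{or}\quad \rho_i>0\text{ and }\sigma\rho_i=p_i\ \ (i=1,2).
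\end{equation}
When $p_2>0$, the last type requires $p_1>0$.

Let $\Bb_r$ be the ball of radius $r$ about the origin. If $p_1,p_2>0$, then $\sigma>0$, and we define the overlap
\begin{equation}\label{overlap}
\br_2=\frac{p_2}\sigma\one_{\Bb_{r_2}},\qquad \br_1=\frac{\omega_1\one_{\Bb_R}-\br_2}{a_1},\qquad r_2^d=\frac{\sigma M_2}{p_2}.
\end{equation}
Here $r_2\le R$, with equality exactly when $R_1=R_2$. If $p_1\le0$, we define the target
\begin{equation}\label{target}
\br_2=\kappa_2\one_{\Bb_{r_2}},\qquad \br_1=\kappa_1\one_{\Bb_R\setminus\Bb_{r_1}},\qquad r_2^d=\frac{M_2}{\kappa_2},\qquad r_1^d=\frac{M_2}{\omega_1}.
\end{equation}
Here $r_2\le r_1<R$. By Newton's theorem both are equilibria. For \eqref{model} one undoes the rescaling of the densities.

\begin{lem}\label{L:rad}
If $p_2>0$, every radial equilibrium is a translate of $\br$.
\end{lem}

\begin{proof}
Take the centre at the origin, so that $z_i=0$. In the variable $s=|x|^d$, let $h_i(s)=|x|^{d-1}\partial_r\Lambda_i$. Then $h_i(0)=0$ and $h_i'=\omega_i-(a\rho)_i$, and $h_i$ vanishes on the support of $\rho_i$.

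By \eqref{four}, $h_2'=0$ where $\rho_2>0$, and $h_2'\ge p_2/a_1>0$ elsewhere. So $\{\rho_2>0\}$ is an interval $[0,s_2]$, up to a null set.

If $p_1>0$, the same argument gives $\{\rho_1>0\}=[0,s_1]$. The inequality $s_1<s_2$ would imply $M_1p_2<M_2p_1$. Hence $s_1\ge s_2$, and we get \eqref{overlap}.

If $p_1\le0$, then $\rho_1=0$ on $[0,s_2]$. Beyond $s_2$, we have $h_1'=0$ where $\rho_1>0$ and $h_1'=\omega_1$ elsewhere. So $\{\rho_1>0\}$ is an interval. The condition $h_1=0$ at its endpoints gives \eqref{target}.
\end{proof}

\subsection{Splitting the energy}

Let $\tau=a_1\rho_1+\rho_2$. Its mass is $M_\tau=\omega_1R^d$. Denote its centre of mass by $c_\tau$. Then
\[
I_\tau:=\int|x-c_\tau|^2\tau=a_1I_1+I_2+\frac{a_1M_1M_2}{M_\tau}|\delta|^2 .
\]
Consequently
\begin{equation}\label{split}
a_1\big(\omega_1I_1+\omega_2I_2+\beta M_1M_2|\delta|^2\big)=\omega_1I_\tau+p_2I_2+a_1M_1M_2(\beta-R^{-d})|\delta|^2,
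\end{equation}
and
\begin{equation}\label{Esplit}
2a_1E=\big[\langle\tau,\tau\rangle+\omega_1I_\tau\big]+\big[\sigma\langle\rho_2,\rho_2\rangle+p_2I_2\big]+a_1M_1M_2(\beta-R^{-d})|\delta|^2 .
\end{equation}

\section{Symmetry of equilibria}\label{sec:sym}

Throughout this section \eqref{H} holds and $\rho$ is an equilibrium. Nothing is assumed about the shape of its supports.

\subsection{Differentiating along rotations}

Let $S$ be a skew-symmetric matrix, $y\in\R^d$ and $X(x)=S(x-y)$. Put
\[
\psi_i=X\cdot\nabla(N*\rho_i),\qquad P_i=X\cdot\nabla\Lambda_i .
\]
Since $\nabla N(x-x')\cdot(X(x)-X(x'))=0$, we have
\begin{equation}\label{psi}
\psi_i(x)=\int\nabla N(x-x')\cdot X(x')\,\rho_i(x')\,dx',\qquad -\Delta\psi_i=d\,\nabla\cdot(\rho_iX).
\end{equation}
Thus $\psi_i$ is continuous, is harmonic outside $\Omega_i$, and is $O(|x|^{1-d})$ at infinity, with $\nabla\psi_i\in L^2$. Moreover,
\begin{equation}\label{P}
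P_i=(a\psi)_i+\omega_iS(z_i-y)\cdot(x-z_i),\qquad P_i=0\ \text{ on }\Omega_i .
\end{equation}

\begin{lem}\label{L:rot}
If $\gamma\le0$ or $\delta=0$, then $\rho$ is radial. Otherwise, $\rho$ is invariant under the rotations that fix the line through $c_1$ and $c_2$ pointwise.
\end{lem}

\begin{proof}
The Sobolev function $P_i$ vanishes on $\Omega_i$, so $\rho_iX\cdot\nabla P_i=0$ almost everywhere. By \eqref{psi}, $\int\nabla\psi_i\cdot\nabla\psi_j=-d\int\rho_iX\cdot\nabla\psi_j$. Integrating and summing over $i$ gives
\begin{equation}\label{rotid}
\frac1d\sum_{i,j}a_{ij}\int\nabla\psi_i\cdot\nabla\psi_j=\sum_i\omega_iM_i\,S(c_i-y)\cdot S(z_i-y).
\end{equation}
Choose $y$ to be the average of $c_1,c_2$ with weights $\omega_1M_1,\omega_2M_2$. Then
\[
\omega_1M_1(c_1-y)=-\omega_2M_2(c_2-y)=k\delta
\]
for a constant $k>0$. By \eqref{z}, the right side of \eqref{rotid} equals $k\gamma|S\delta|^2$. The left side is nonnegative. It therefore vanishes whenever $\gamma\le0$ or $S\delta=0$.

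In that case, if $\sigma>0$, we get $\psi_1=\psi_2=0$. So $\nabla\cdot(\rho_iX)=0$, and $\rho_i$ is invariant under the rotations generated by $X$. If $\sigma=0$, we get $a_1\psi_1+\psi_2=0$, so $\tau$ is invariant. Here $p_1<0$, and \eqref{four} gives $\rho_1=\kappa_1\one_{\{\tau=\omega_1\}}$ and $\rho_2=\kappa_2\one_{\{\tau=\kappa_2\}}$, because $\kappa_2\ne\omega_1$. So each $\rho_i$ is invariant again. Letting $S$ vary proves the lemma.
\end{proof}

\subsection{Three or more dimensions}

\begin{lem}\label{L:high}
If $d\ge3$ and $\rho$ is not radial, then $\beta R^d\le1$.
\end{lem}

\begin{proof}
By Lemma \ref{L:rot}, $\gamma>0$ and $\delta\neq0$. Choose coordinates with $z_1=0$ and $z_2=\zeta e_1$, $\zeta>0$. Then $\delta=-\zeta e_1/\gamma$. Since $d\ge3$, Lemma \ref{L:rot} shows that $\rho$ depends only on $x_1$ and the distance to the $x_1$-axis. In particular it is even in $x_2$.

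Take $X=(-x_2,x_1,0,\dots,0)$. Then $P_1$ and $P_2$ are odd in $x_2$, and
\[
P_1=a_1\psi_1+\psi_2,\qquad P_2=\psi_1+a_2\psi_2+\omega_2\zeta x_2 .
\]
We claim that the continuous function
\[
\Psi=\max(P_1,0)+a_1\max(-P_2,0)
\]
is subharmonic in $\R^d$. It suffices to check the sub-mean value inequality on small spheres about each point $x$.
\begin{itemize}
\item If $x\notin\Omega_1\cup\Omega_2$, then $P_1$ and $P_2$ are harmonic near $x$.
\item If $x\in\Omega_1\cap\Omega_2$, then $\Psi(x)=0=\min\Psi$.
\item If $x\in\Omega_1\setminus\Omega_2$, then $P_1-a_1P_2$ does not involve $\psi_1$, so it is harmonic near $x$. We have $\Psi\ge(P_1-a_1P_2)_+$, with equality at $x$ because $P_1(x)=0$.
\item If $x\in\Omega_2\setminus\Omega_1$, then $P_1-P_2/a_2$ is harmonic near $x$. Since $1/a_2\le a_1$, we have $\Psi\ge(P_1-P_2/a_2)_+$, with equality at $x$ because $P_2(x)=0$.
\end{itemize}
This proves the claim.

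Now $\Psi=0$ on $\{x_2=0\}$, and $\Psi\to0$ at infinity in $\{x_2>0\}$. By the maximum principle, $P_1\le0$ in $\{x_2>0\}$.

By \eqref{z}, $c_1=\beta M_2\delta/\omega_1$. Hence
\[
\int x\,\tau=M_\tau c_1-M_2\delta=me_1,\qquad m=M_2(1-\beta R^d)\,\zeta/\gamma .
\]
Then \eqref{psi} gives $P_1=-m\,x_2|x|^{-d}+O(|x|^{-d})$ at infinity. Therefore $m\ge0$.
\end{proof}

\subsection{Two dimensions}

In the plane, Lemma \ref{L:rot} does not provide an axis of symmetry. We argue instead with second moments.

\begin{lem}\label{L:two}
If $d=2$, $p_1>0$ and $\rho$ is not radial, then $\beta R^2\le1$.
\end{lem}

\begin{proof}
\emph{The virial identity.} By Lemma \ref{L:rot}, $\delta\ne0$, and so $c_\tau\neq c_2$. Symmetrizing the Newtonian terms in $\sum_i\int\rho_i\,x\cdot\nabla\Lambda_i=0$ gives
\[
\omega_1I_1+\omega_2I_2+\beta M_1M_2|\delta|^2=\frac12\sum_{i,j}a_{ij}M_iM_j=\frac{M_\tau^2+\sigma M_2^2}{2a_1}.
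\]
With $r_2$ as in \eqref{overlap}, set
\[
V_0=R^2-|x-c_\tau|^2,\qquad V_1=r_2^2-|x-c_2|^2,\qquad F=\omega_1V_0\,\tau+p_2V_1\,\rho_2,
\]
and $w_0=\omega_1^2$, $w_1=p_2^2/\sigma$. Then
\[
\int F=M_\tau^2+\sigma M_2^2-\omega_1I_\tau-p_2I_2,\qquad \int w_0(V_0)_++w_1(V_1)_+=\tfrac12(M_\tau^2+\sigma M_2^2).
\]
Together with \eqref{split}, this yields
\[
a_1M_1M_2(\beta-R^{-2})|\delta|^2=\int F-\int\big[w_0(V_0)_++w_1(V_1)_+\big].
\]
We show that the right side is nonpositive.

\emph{A pointwise bound.} Let $\ell=V_1-V_0$, a nonconstant affine function, and let $V_s=V_0+s\ell$ for $s\in\R$. Define
\[
\hat s=\frac{p_2}{a_1\omega_2},\qquad \hat w=\frac{a_1\omega_2^2}{a_2},\qquad \check s=-\frac{p_2}{a_1p_1},\qquad \check w=\frac{a_1p_1^2}{a_2\sigma}.
\]
Then $\check s<0<\hat s<1$. Using $p_1+a_2p_2=\sigma\omega_2$, one checks that
\begin{equation}\label{mom}
\hat w+\check w=w_0+w_1,\qquad \hat w\hat s+\check w\check s=w_1,\qquad \hat w\hat s^2+\check w\check s^2=w_1 .
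\end{equation}
At the four types of points in \eqref{four}, $F$ takes the respective values
\[
0,\qquad w_0V_0,\qquad \hat wV_{\hat s},\qquad w_0V_0+w_1V_1=\hat wV_{\hat s}+\check wV_{\check s}.
\]
Where $\ell\le0$, the inequality $V_{\hat s}>0$ implies $V_{\check s}>0$, so the third value is then less than the fourth. Where $\ell>0$, the inequality $V_0>0$ implies $V_1>0$, so the second value is then less than the fourth. Hence
\[
F\le w_0(V_0)_++w_1(V_1)_+\ \text{ on }\{\ell\le0\},\qquad F\le\hat w(V_{\hat s})_++\check w(V_{\check s})_+\ \text{ on }\{\ell>0\}.
\]

\emph{Integration.} Let $j(s)=\int_{\{\ell>0\}}(V_s)_+$. It remains to prove that
\begin{equation}\label{dd}
w_1j(1)-\hat w\,j(\hat s)+w_0j(0)-\check w\,j(\check s)\ge0 .
\end{equation}
By \eqref{mom}, this four-point functional of $j$ annihilates quadratic polynomials. Its coefficient at the rightmost point is positive. It is therefore a positive multiple of the third divided difference of $j$ at $\check s,0,\hat s,1$. In Appendix \ref{app} we show that $j'$ is convex, and \eqref{dd} follows.
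\end{proof}

\section{Long-time behaviour}\label{sec:long}

\subsection{Convergence}\label{sec:conv}

We prove Theorem \ref{T2}(i). The condition $a_{22}\omega_1>a_{12}\omega_2$ means $p_1>0$. So Lemmas \ref{L:rot}--\ref{L:two} show that every equilibrium is radial. By Lemma \ref{L:rad}, the only equilibrium with $c=0$ is $\br$. By Lemma \ref{L:lim}, $\mu:=\rho(t)-\br$ tends to zero weakly. In particular $\delta\to0$, and $\dot c\to0$ by \eqref{cdot}. Since $\mu$ is uniformly bounded and has bounded support, it remains to prove strong convergence in $L^1$ or $L^2$.

\paragraph{Target.} By \eqref{sup}, $\mu_i\le o(1)$ on $\supp\br_i$. Since $\int\mu_i=0$,
\[
\int|\mu_i|=2\int(\mu_i)_+\le2\int_{\R^d\setminus\supp\br_i}\rho_i+o(1)\longrightarrow0 .
\]

\paragraph{Overlap.} Here $a$ is positive definite. Let $\cS[\rho]=\sum_i\int\rho_i\log\rho_i$. We have $\sum_i\omega_iM_i=\int\br\cdot a\br$. So by \eqref{lap} and weak convergence,
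\[
\frac{d}{dt}\cS[\rho]=\sum_i\int\rho_i\Delta\Lambda_i=d\int(\br\cdot a\br-\rho\cdot a\rho)=-d\int\mu\cdot a\mu+o(1).
\]
The function $s\log s$ is uniformly continuous on bounded intervals. Hence, if $\cS[\rho]\ge\cS[\br]+\eta$ for a given $\eta>0$, then $\|\mu\|_{L^2}$ is bounded below. At large times $\cS[\rho]$ then decreases at a definite rate. It follows that $\limsup\cS[\rho]\le\cS[\br]$.

The function $s\log s$ is also uniformly convex on bounded intervals, so for some $\theta>0$,
\[
\theta\|\mu\|_{L^2}^2\le\cS[\rho]+\cS[\br]-2\cS\big[\tfrac12(\rho+\br)\big].
\]
By weak lower semicontinuity of $\cS$, the right side has nonpositive upper limit. \qed

\subsection{Symmetry breaking}

We prove Theorem \ref{T2}(ii). First we find data close to $\br$ with $E<E[\br]$. Let $\xi\ne0$ be small.

Suppose that $R_1>R_2$. Then $a_1\br_1+\br_2=\omega_1\one_{\Bb_R}+\nu$, where $\nu$ is radial, has zero mass and is supported in a smaller ball. (For the overlap, $\nu=0$.) Put
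\[
\rho_2=\br_2(\cdot-\xi),\qquad \tau=\omega_1\one_{\Bb_R}+\nu(\cdot-\xi),\qquad \rho_1=(\tau-\rho_2)/a_1\ge0 .
\]
Then $c_\tau=0$ and $c_2=\xi$, so $\delta\neq0$. The function $N*\one_{\Bb_R}+|x|^2/2$ is constant in $\Bb_R$. Hence both brackets in \eqref{Esplit} are independent of $\xi$, and
\[
E[\rho]-E[\br]=\tfrac12M_1M_2(\beta-R^{-d})|\delta|^2<0 .
\]

If $R_1=R_2$, then $\br_i=M_iR^{-d}\one_{\Bb_R}$, and we translate only species $2$ by $\xi$. The cross term of $E$ is the radial function $N*\br_1*\br_2$ evaluated at $\xi$. Its Laplacian is continuous and equals $-dM_1M_2R^{-d}$ at the origin. So
\[
E[\rho]-E[\br]=\tfrac12M_1M_2(\beta-R^{-d})|\xi|^2+o(|\xi|^2)<0 .
\]

For such data, every limit point is an equilibrium with energy below $E[\br]$. It is not radial by Lemma \ref{L:rad}, and so it has $\delta\neq0$ by Lemma \ref{L:rot}. By compactness, $\liminf|\delta(t)|>0$. The remaining assertions follow from \eqref{cdot}. \qed

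\subsection{The symmetric model}\label{sec:symm}

We deduce Theorem \ref{T1}. Here $c$ is constant and $a_1=a_2=1/A$. With the original labels of the species,
\[
\beta R_1^d=\frac{B(M+A)}{A(M+B)},\qquad \beta R_2^d=\frac{B(AM+1)}{A(BM+1)},\qquad \gamma=\frac{M(1-B^2)}{(M+B)(BM+1)} .
\]
Both numbers $\beta R_i^d-1$ have the sign of $B-A$. The difference $R_1-R_2$ has the sign of $(M-1)(B-A)$. So \eqref{H} holds, and part (ii) follows from Theorem \ref{T2}(ii).

If $B>A$, no relabelling is needed, and $p_1$ has the sign of
\[
M+B-A(BM+1)=M(1-AB)+B-A .
\]
Thus $p_1>0$ if $B\le1$, while $\gamma\le0$ if $B\ge1$. Theorem \ref{T2}(i) therefore applies in every dimension. \qed

\section{Nonlinear stability of the target}\label{sec:target}

Assume the hypotheses of Theorem \ref{T3}. By Section \ref{sec:symm}, $p_1<0$, $\beta R^2>1$ and $B>1$. In particular $\omega_1<\omega_2$, so
\begin{equation}\label{gap}
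r_2<r_1,\qquad (r_2/r_1)^2=a_2\omega_1/\omega_2<\sqrt{a_1a_2}.
\end{equation}
Let $\bar\Omega_i=\supp\br_i$, and let $U_i$ be its closed $2\eps$-neighbourhood. We take $\eps$ small compared with $r_2$, $r_1-r_2$ and $R-r_1$. The letters $C$ and $\theta$ denote large and small positive constants. All of them can be chosen locally uniformly in the parameters.

\subsection{Second variation of the energy}

Let $\mu_i$ be bounded, with zero mass and first moment $m_i=\int x\mu_i$. Put
\[
\|\mu\|^2=\sum_i\langle\mu_i,\mu_i\rangle=\frac12\sum_i\|\nabla N*\mu_i\|_{L^2}^2 .
\]
The second variation of $E$ is
\[
Q(\mu)=\sum_{i,j}a_{ij}\langle\mu_i,\mu_j\rangle-\sum_i\frac{\omega_i}{M_i}|m_i|^2+\beta M_1M_2\Big|\frac{m_1}{M_1}-\frac{m_2}{M_2}\Big|^2 .
\]

\begin{lem}\label{L:coer}
If $\eps$ is small, then $Q(\mu)\ge\theta\|\mu\|^2$ whenever $\supp\mu_i\subset U_i$ and $m_1+m_2=0$.
\end{lem}

\begin{proof}
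Both forms are diagonal in the angular Fourier modes $k=0,1,2,\dots$, and only $k=1$ contributes to $m_i$. For $k=0$, the potential $N*\mu_2$ vanishes on $U_1$, so there is no cross term.

Let $k\ge1$. Project $\mu_i$, orthogonally for $\langle\cdot,\cdot\rangle$, onto the measures of mode $k$ on the boundary circles of $U_i$. The potentials of these measures span the harmonic functions of mode $k$ on $U_i$. So the remainders contribute neither to the cross term nor to $m_i$, and they add only their own positive energies. We may thus assume that $\mu_i$ is carried by $\partial U_i$.

Let $k\ge2$, and let $\varrho=(r_2+2\eps)/(r_1-2\eps)$. On $U_1$, the measure $\mu_2$ has the same potential as a measure on the inner circle of $U_1$ whose norm is $\varrho^k$ times that of $\mu_2$. Hence
\[
|\langle\mu_1,\mu_2\rangle|\le\varrho^2\langle\mu_1,\mu_1\rangle^{1/2}\langle\mu_2,\mu_2\rangle^{1/2}.
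\]
By \eqref{gap}, this gives coercivity uniformly in $k\ge2$.

For $k=1$ the form is finite-dimensional and continuous in $\eps$, so it suffices to treat $\eps=0$. Let $\alpha$ be the first moment of the part of $\mu_1$ on the inner circle. Put $g=r_1^{-2}-R^{-2}=a_1M_1/(M_2R^2)$. Then
\[
\langle\mu_1,\mu_1\rangle=\frac{|m_1|^2}{R^2}+g|\alpha|^2,\qquad \langle\mu_1,\mu_2\rangle=m_2\cdot\Big(\frac{m_1}{R^2}+g\alpha\Big),\qquad \langle\mu_2,\mu_2\rangle=\frac{|m_2|^2}{r_2^2}.
\]
Using $a_2/r_2^2=\omega_2/M_2$ and $\omega_1R^2=a_1M_1+M_2$, we obtain
\[
Q=a_1g\Big|\alpha+\frac{m_2}{a_1}\Big|^2+M_1M_2(\beta-R^{-2})\Big|\frac{m_1}{M_1}-\frac{m_2}{M_2}\Big|^2 .
\]
This is positive definite on $\{m_1+m_2=0\}$.
\end{proof}

\subsection{Exponential decay}

We prove Theorem \ref{T3}. As in \cite{ST}, we add further functionals to the energy.

Let $\mu=\rho-\br$. Let $u_i$ be the potential $\Lambda_i$ of $\br$ minus its value on $\bar\Omega_i$. Then
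\[
\nabla\Lambda_i=\nabla u_i+\nabla\varphi_i,\qquad \varphi_i=N*(a\mu)_i-\omega_iz_i\cdot x,\qquad Q(\mu)=\sum_i\int\varphi_i\mu_i .
\]
Fix $\chi\in C_c^\infty(\R^2)$ equal to $(|x|^2-r_1^2)(|x|^2-R^2)$ on $U_1$ and to $|x|^2-r_2^2$ on $U_2$. On $U_i$, the function $|\chi|$ is comparable to the distance to $\partial\bar\Omega_i$, and $\chi\le0$ exactly on $\bar\Omega_i$. On $U_i\setminus\bar\Omega_i$ we have $\partial_ru_i=\omega_i(r-\bar r^2/r)$, where $\bar r$ is the radius of the nearest boundary circle of $\bar\Omega_i$. So on that set
\begin{equation}\label{u}
0\le u_i\le C\chi,\qquad \nabla\chi\cdot\nabla u_i\ge\theta\chi .
\end{equation}
Define
\[
\cV=\sum_i\int\chi\mu_i,\qquad \cW=\sum_i\int|\chi\mu_i|,\qquad \cO=\sum_i\int(\rho_i-\kappa_i)_+,
\]
\[
\cH=E[\rho]-E[\br]=\sum_i\int u_i\rho_i+\tfrac12Q(\mu).
\]
We work on the maximal time interval on which $\supp\rho_i\subset U_i$ and $\cW$ is below a small fixed constant. There $\chi\mu_i\ge0$ except where $\rho_i>\kappa_i$. With \eqref{u} and Lemma \ref{L:coer}, this gives
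\begin{equation}\label{comp}
\cV\le\cW\le\cV+C\cO,\qquad 0\le\cH\le C(\cW+\|\mu\|^2).
\end{equation}
Renormalization and \eqref{lap} give $\dot\cO\le-\theta\cO$.

\paragraph{Step 1: size of the perturbation.}
The densities are bounded by \eqref{sup}. Splitting integrals at distance $h<1/2$ from $\partial\bar\Omega_i$, we get
\[
\|\mu\|_{L^1}\le C(h+\cW/h),\qquad \|\nabla N*\mu_i\|_\infty\le C\big(h\log(1/h)+(\cW/h)^{1/2}\big).
\]
Also $|z_i|\le C\|\mu\|_{L^1}$. Taking $h=\cW^{1/2}$ and $h=\cW^{1/3}$, respectively,
\begin{equation}\label{size}
\|\mu\|_{L^1}\le C\cW^{1/2},\qquad \|\nabla\varphi_i\|_\infty\le C\cW^{3/10}.
\end{equation}

\paragraph{Step 2: control by the dissipation.}
On $\bar\Omega_i$ we have $\nabla\varphi_i=\nabla\Lambda_i$ and $\kappa_i=\rho_i-\mu_i$. By \eqref{size},
\[
\kappa_i\int_{\bar\Omega_i}|\nabla\varphi_i|^2\le\cI+C\cW^{11/10}.
\]
Let $k_i$ be the mean of $\varphi_i$ over $\bar\Omega_i$. Extend $\varphi_i-k_i$ from $\bar\Omega_i$ by radial reflection, and cut it off outside $U_i$. The resulting function $\tilde\varphi_i$ satisfies
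\[
\|\nabla\tilde\varphi_i\|_{L^2}\le C\|\nabla\varphi_i\|_{L^2(\bar\Omega_i)},\qquad |\varphi_i-k_i-\tilde\varphi_i|\le C\|\nabla\varphi_i\|_\infty|\chi|\ \text{ on }U_i .
\]
Since $\int\mu_i=0$, Lemma \ref{L:coer} yields
\[
\theta\|\mu\|^2\le\sum_i\int\varphi_i\mu_i\le C\|\mu\|\big(\cI+\cW^{11/10}\big)^{1/2}+C\cW^{13/10}.
\]
Hence
\begin{equation}\label{diss}
\|\mu\|^2\le C\big(\cI+\cW^{11/10}\big).
\end{equation}

\paragraph{Step 3: evolution of $\cV$.}
We have
\[
\dot\cV=-\sum_i\Big(\int\rho_i\nabla\chi\cdot\nabla u_i+\kappa_i\int_{\bar\Omega_i}\nabla\chi\cdot\nabla\varphi_i+\int\mu_i\nabla\chi\cdot\nabla\varphi_i\Big).
\]
By \eqref{u}, the first term in the bracket is at least $\theta\int_{U_i\setminus\bar\Omega_i}\chi\mu_i$. Since $\chi=0$ on $\partial\bar\Omega_i$ and $\Delta\varphi_i=-2a_i\mu_i$ in $\bar\Omega_i$, the second term equals $2\omega_i\int_{\bar\Omega_i}\chi\mu_i$.

For the third term, let $\phi_i=N*\mu_i$. We use the stress-tensor identity familiar from the modulated energy method \cite{Se}. As $a$ is symmetric,
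\[
\sum_{i,j}a_{ij}\int\mu_i\nabla\chi\cdot\nabla\phi_j=\frac12\sum_{i,j}a_{ij}\int\Big(\nabla^2\chi(\nabla\phi_i,\nabla\phi_j)-\frac12\Delta\chi\,\nabla\phi_i\cdot\nabla\phi_j\Big),
\]
which is $O(\|\mu\|^2)$. Both $z_i$ and $\int\mu_i\nabla\chi$ are $O(\|\mu\|)$, because they are integrals of $\mu$ against fixed smooth functions. Altogether,
\begin{equation}\label{Vdot}
\dot\cV\le-\theta\cW+C\cO+C\|\mu\|^2 .
\end{equation}

\paragraph{Step 4: conclusion.}
Let $\cL=\cV+K(\cH+\cO)$ with $K$ large. By \eqref{comp} and \eqref{diss},
\[
\cW\le\cL\le C(\cW+\cI+\cO).
\]
By \eqref{diss}, \eqref{Vdot} and $\dot\cH=-\cI$,
\[
\dot\cL\le-\theta\cW+C\cW^{11/10}-\cI-\cO\le-2\lambda\cL
\]
for some $\lambda>0$, because $\cW$ is small. Initially $\cL\le C\eta$. So $\cW\le C\eta e^{-2\lambda t}$, and $\|\nabla\varphi_i\|_\infty\le C\eta^{3/10}$ by \eqref{size}.

On $\partial U_i$, the field $-\nabla u_i$ points into $U_i$ and has size at least $\theta\eps$. For small $\eta_0$ the velocity $-\nabla\Lambda_i$ also points inward, so the supports cannot reach $\partial U_i$. The time interval is therefore $[0,\infty)$, and \eqref{size} gives the theorem. \qed

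\subsection{Global convergence beyond $A=1$}

We prove Corollary \ref{C4}. By Theorem \ref{T1}, Lemma \ref{L:lim} and the argument for the target in Section \ref{sec:conv}, it suffices to show that $\br$ is the only equilibrium with $c=0$ when $A>1$ is close to $1$.

Let $\rho^n$ be such equilibria for $A_n\downarrow1$. They satisfy $\rho_i^n\le\kappa_i^n$ by \eqref{four}. The estimates in Lemma \ref{L:lim} then confine them to a fixed ball. Any weak limit is an equilibrium for $A=1$. By Theorem \ref{T1} it is the target $\br$, for which $p_1<0<p_2$. The convergence holds in $L^1$ as in Section \ref{sec:conv}, and $\nabla\Lambda_i^n\to\nabla u_i$ locally uniformly.

The formulas for $h_i'$ in Lemma \ref{L:rad} show that $\nabla u_2$ vanishes only on $\bar\Omega_2$, and $\nabla u_1$ only on $\bar\Omega_1\cup\{0\}$. So the supports $\Omega_i^n$ lie in shrinking neighbourhoods of these sets.

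To remove species $1$ from near the origin, we use a standard nondegeneracy argument (cf.\ \cite{CSa}). Outside $\Omega_2^n$ we have $\Delta\Lambda_2^n\ge4\theta$, with $\theta>0$ independent of $n$. Suppose that $x_0\in\Bb_{r_2/4}\setminus\Omega_2^n$. The function $\Lambda_2^n-\frac\theta2|x-x_0|^2$ is strictly subharmonic outside $\Omega_2^n$ and has nonzero gradient on $\Omega_2^n$. So its maximum over the closed ball of radius $r_2/2$ about $x_0$ is attained on the boundary. Hence $|\nabla\Lambda_2^n|\ge\theta r_2/4$ somewhere in that ball. This is impossible for large $n$, as $\nabla u_2=0$ there.

Thus $\Bb_{r_2/4}\subset\Omega_2^n$, and $(a\rho^n)_2=\omega_2$ almost everywhere on this ball. Since $p_1<0<p_2$ for large $n$, \eqref{four} forces $\rho_1^n=0$ there. Theorem \ref{T3} now applies to the stationary solution $\rho^n$, and shows that it is the target for $A_n$. \qed

\section{Discussion}

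For $A\le1$, the line $B=A$ separates global convergence from symmetry breaking. In the notation of \cite{EFK}, Theorem \ref{T1} covers the whole overlap region $D_6$ and the part of $D_5$ with $A\le1$. In $D_4$ there cannot be a globally attracting equilibrium, since both targets exist there \cite{EFK}. In that region Theorem \ref{T3} gives local attraction.

Part of the method applies to any number of species. Suppose that $(a_{ij})$ is symmetric and positive definite, and that $(b_{ij})$ is symmetric and negative semidefinite on vectors with zero sum. Put the total centre of mass at the origin, take $y=0$, and let $m_i=M_ic_i$. The right side of \eqref{rotid} becomes $\sum_{i,j}b_{ij}\,Sm_i\cdot Sm_j\le0$. So every equilibrium is radial.

Several questions remain open. We expect global convergence throughout $D_5$, but for $A>1$ we prove it only in the range of Corollary \ref{C4}. Our global results give no rate. The extra planar assumption in Theorem \ref{T2}(i) is automatic for the symmetric model, and we do not know whether it is needed in general. Finally, we have not classified the non-radial equilibria that appear below the threshold.

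\appendix
\section{Convexity of $j'$}\label{app}

We keep the notation of Lemma \ref{L:two}, and put $e=c_2-c_\tau\neq0$. Then $\nabla\ell=2e$, and
\[
V_s(x)=q(s)-|x-y_s|^2,\qquad y_s=c_\tau+se .
\]
The function $q$ satisfies $q'(s)=\ell(y_s)=:\lambda(s)$ and $\lambda'=2|e|^2$. The derivative
\[
j'(s)=\int_{\{V_s>0\}}\ell_+
\]
is locally Lipschitz, and it vanishes where $q\le0$.

Where $q>0$, set $k=2|e|\sqrt q$. On the circle $\{V_s=0\}$ we have $\ell=\lambda+k\cos\vartheta$, where $\vartheta$ is the polar angle about $y_s$ measured from $e$. In our normalization the area element is $d(r^2)\,d\vartheta/2\pi$. Hence
\[
j''(s)=\frac1{2\pi}\int_0^{2\pi}(\lambda+k\cos\vartheta)_+^2\,d\vartheta .
\]
Since $k'=2|e|^2\lambda/k$,
\[
j'''(s)=\frac{2|e|^2}{\pi k}\int_0^{2\pi}(\lambda+k\cos\vartheta)_+\,(k+\lambda\cos\vartheta)\,d\vartheta .
\]
If $|\lambda|\le k$, the integrand is nonnegative. If $\lambda<-k$, it vanishes. If $\lambda>k$, the integral equals $3\pi\lambda k>0$. So $j''$ is nondecreasing on each interval where $q>0$.

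The set $\{q\le0\}$ is empty or a compact interval, because $q$ is a convex quadratic. At its left endpoint $\lambda\le0$ and $k=0$, so $j''$ tends to $0$ from the left. At its right endpoint $j''$ jumps from $0$ to $\lambda_+^2\ge0$. Thus $j''$ is nondecreasing on $\R$, and $j'$ is convex. \qed

\end{document}
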